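# Defining Recursively Enumerable Predicates Existentially in the Minor Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a predicate over finite graphs is definable by an existential formula with constants in the minor order $(\mathcal G,\le_m)$ if and only if it is recursively enumerable. A fixed finite set of constants suffices. Hence solvability of finite systems of minor and non-minor constraints is undecidable, and the quantifier alternation hierarchy of the minor order agrees level by level with the arithmetical hierarchy. The construction is efficient: existential formulae with polynomially bounded witnesses define exactly the predicates in $\Sigma_2^p$. We also show that the subgraph and induced subgraph orders lack this power, since neither is existentially definable in the other, even with constants. This answers a question of Thinniyam.

## 1. Introduction

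Many theorems of graph theory can be phrased using only the minor relation $\le_m$ on the set $\mathcal G$ of isomorphism types of finite simple graphs. If graphs may be used as constants, Wagner's theorem says that planarity is defined by
$$K_5\not\le_m x\ \wedge\ K_{3,3}\not\le_m x .$$
By the work of Robertson and Seymour, every minor-closed class has a definition of this form [12], and every class with a quantifier-free definition is decidable in polynomial time [11]. This paper determines what can be defined when the constraints may also mention unknown graphs.

Definability in orders on finite structures was studied by Ježek and McKenzie [5], by Kunos [7] for directed graphs, and by Wires [16] for the induced subgraph order $\le_i$. Ramanujam and Thinniyam [10] interpreted arithmetic in the subgraph order $\le_s$ and in the minor order. Thinniyam [14] then proved that every arithmetical predicate is first order definable in $(\mathcal G,\le_s)$ and in $(\mathcal G,\le_i,P_3)$. His proof for the minor order needs an additional predicate comparing numbers of edges. He labels vertices by members of an infinite antichain, and the minor order has no such antichain. The formulae in [14] use several quantifier alternations. That paper asks whether $\le_s$ is definable from $\le_i$ by an existential formula with constants, and whether fragments of graph order capture classes from descriptive complexity.

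Existential definability is better understood for numbers and words. The MRDP theorem [9] identifies the existentially definable predicates of arithmetic with the recursively enumerable (r.e.) ones. For the subword order, Kuske [8] proved undecidability results, and Kudinov, Selivanov and Yartseva [6] characterized first order definability. Halfon, Schnoebelen and Zetzsche [4] showed that the existential theory with constants is undecidable. Baumann, Ganardi, Thinniyam and Zetzsche [2] proved the analogue of the MRDP theorem for alphabets with at least three letters, which is the result closest to ours. Decidability of fragments of graph order is also a subject of the thesis [15]. We know of no earlier characterization of existential definability with constants in any of the three graph orders.

Our main result is the MRDP theorem for the minor order: **existential formulae with constants define exactly the r.e. predicates over graphs** (Theorem 5.9). With polynomially bounded witnesses they define exactly $\Sigma^p_2$ (Theorem 5.10). This is the counterpart for graph minors of the question of Adleman and Manders [1] about Diophantine definitions with short solutions. We also show that the MRDP theorem fails for $\le_s$ and for $\le_i$ (Section 6). So the order for which the least was obtained in [14] is the only one of the three whose existential fragment is as strong as possible.

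Section 3 reduces the main result to naming the members of polynomial time families of graphs. Section 4 simulates computation using subgraph constraints on graphs of a special form. Section 5 passes to arbitrary graphs, using the fact that every graph is a minor of a sparse graph. The proof does not use the MRDP theorem or the Graph Minor Theorem.

## 2. Preliminaries

### 2.1. Graphs and Graph Orders

The set $\mathcal G$ includes the empty graph. We write $|g|$ for the order of $g$, $\|g\|$ for its number of edges, $g\cup h$ for disjoint union, and $kg$ for $k$ disjoint copies of $g$. The graphs $N_n,K_n,C_n,P_n$ are the edgeless graph, clique, cycle and path on $n$ vertices. The star $S_n=K_{1,n}$ has $n$ *edges*, and $S_0$ is the empty graph. An edge is *pendant* if it has an end of degree 1.

Let $g^\circ$ be $g$ without its isolated vertices, and let $\mathcal G^\circ=\{g^\circ:g\in\mathcal G\}$.

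**Observation 2.1.**

1. $x\le_s y$ if and only if $x^\circ\le_s y^\circ$ and $|x|\le|y|$.
2. If $|x|=|y|$, then $x\le_m y$ if and only if $x\le_s y$. (This is also used in [14].)
3. $x\le_m y$ implies $x^\circ\le_m y^\circ$. The converse holds if $y$ has at least $|x|$ isolated vertices.
4. If $x,y\in\mathcal G^\circ$, $x\le_m y$ and $\|x\|\ge\|y\|$, then $x=y$.

We use two invariants:
$$\beta(g)=\|g\|-|g|+\#\text{components of }g,\qquad \varepsilon(g)=\sum_v\max(\deg v-2,0).$$
The cycle rank $\beta$ does not increase under taking minors. It is unchanged by subdividing an edge or deleting a bridge, and it drops when a vertex or edge lying on a cycle is deleted. The invariant $\varepsilon$ also does not increase under taking minors, because contracting $uv$ creates a vertex of degree at most $\deg u+\deg v-2$ and raises no other degree.

### 2.2. Existential Definability

Every element of a structure is available as a constant. An *existential formula* has the form $\exists\bar y\,\theta(\bar x,\bar y)$ with $\theta$ quantifier-free. The values of $\bar y$ are its *witnesses*.

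**Definition 2.2.** A predicate is *polynomially definable* if it is defined by an existential formula, and every tuple satisfying the formula has witnesses whose orders are bounded by a fixed polynomial in the total order of the tuple.

Polynomially definable predicates are closed under conjunction and disjunction. They are closed under existential quantification whenever the quantified graph can be chosen of polynomial order. In all our uses, this bound is evident from the witnesses exhibited. Finitely many exceptional tuples can always be handled with constants.

### 2.3. Computable Predicates over Graphs

A predicate over graphs is r.e., or belongs to a given complexity class, if the corresponding set of tuples of adjacency matrices has that property. A *word* is a nonempty binary string. A *family* is a polynomial time computable map $w\mapsto g_w$ from words to graphs. We also use families of coloured graphs, and families of numbers written in unary.

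## 3. A Sufficient Condition in an Arbitrary Structure over Graphs

Consider any structure with domain $\mathcal G$. Fix an injective map $w\mapsto\langle w\rangle$ from words to $\mathcal G^\circ$, with $|\langle w\rangle|$ polynomially bounded in the length $|w|$. An *address* of $w$ is a graph $a$ with $a^\circ=\langle w\rangle$. The isolated vertices of an address will serve as workspace.

**Definition 3.1 (Naming).** Let $\varphi(a,x)$ be an existential formula.

- It *admits* a family $g_w$ if, for some polynomial $p$, the statement $\varphi(a,g_w)$ holds with witnesses of order at most $p(|a|)$ whenever $a$ is an address of $w$ with $|a|\ge p(|w|)$.
- It *forces* a property of $(w,x)$ if the property holds whenever $a$ is an address of $w$ and $\varphi(a,x)$ holds.

A family $g_w$ is *named* if some existential formula admits it and forces $x=g_w$.

**Theorem 3.2.** *Assume the following.*

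- **(A1)** *Some existential formula $addr(a)$ holds only of addresses. For some polynomial $p$, it holds with witnesses of order at most $p(|a|)$ for every address $a$ of every word $w$ with $|a|\ge p(|w|)$.*
- **(A2)** *Every family of graphs is named.*

*Then every r.e. predicate is existentially definable, and every NP predicate is polynomially definable.*

*Proof.* Let $R\subseteq\mathcal G^k$ be nonempty and accepted by a nondeterministic Turing machine. If $w$ encodes a tuple of adjacency matrices together with an accepting computation on it, let $(g^1_w,\dots,g^k_w)$ be that tuple. Otherwise let it be a fixed member of $R$. These are families, and their values make up exactly $R$. If $\varphi_j$ names $g^j_w$, then $R$ is defined by
$$\exists a\ \Big(addr(a)\wedge\bigwedge_{j=1}^k\varphi_j(a,x_j)\Big).$$
If the machine runs in polynomial time, then $w$, $a$ and all other witnesses can be chosen of polynomial size. ∎

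## 4. Computation in the Subgraph Order without Isolated Vertices

This section takes place in the auxiliary structure $(\mathcal G^\circ,\le_s)$. Here *definable* means polynomially definable in that structure, and *contains* and *omits* refer to subgraphs. The number $n$ is represented by $S_n$.

### 4.1. Stars

Let $H$ be a graph with a distinguished vertex $p$, such that no vertex other than $p$ is isolated. Let $H[j]$ be obtained by attaching $j$ new leaves to $p$, and discarding $p$ if it is still isolated.

**Lemma 4.1.** *The set of numbers and its successor relation are definable. For each fixed $(H,p)$, the relation $x=H[j]$ between $x$ and $j$ is definable.*

*Proof.* Put $j_0=|H|+1$. Call a graph *bad* if it is obtained from $H[j_0]$ by adding one edge, with up to two new ends, in any way other than attaching a new leaf to $p$. There are finitely many bad graphs. A graph that contains $H[j_0]$ and omits all bad graphs is $H[j]$ for some $j\ge j_0$.

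Conversely, an embedding of a bad graph into $H[j]$ must fix $p$, by its degree. But a bad graph has either more edges avoiding $p$ than $H[j]$ has, or more neighbours of $p$ of degree at least 2. So there is no such embedding. Thus the set $\{H[j]:j\ge0\}$ has a quantifier-free definition. In particular, so does the set of stars.

For $n,m\ge4$, let $A_n=K_4[n-3]$ and $B_m=K_3\cup S_m$. Both range over sets of the kind just defined. Their maximum degrees are $n$ and $m$, and $B_m\le_sA_n$ holds exactly when $m\le n-3$. For $k,l\ge5$, the statement
$$\exists A_n\,\exists B_m\ \big(S_k\le_sA_n\ \wedge\ B_m\not\le_sA_n\ \wedge\ S_l\not\le_sB_m\big)$$
therefore says that $k\le n\le m+2\le l+1$ for some $n,m\geq 4$. This is equivalent to $k\le l+1$. Adding $S_k\not\le_sS_l$ defines $k=l+1$.

Finally, for $j\ge j_0$, the graph $H[j]$ is the member of its set that contains $S_{j+d}$ and omits $S_{j+d+1}$, where $d=\deg_Hp$. ∎

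Let $S'_k$ be $S_k$ with a new leaf attached to one of its leaves. Let $S''_k$ be $S_k$ with two of its leaves joined. Lemma 4.1 applies to both, and to $S_k\cup K_2$.

**Lemma 4.2.** *The relation $|x|\le n$ is definable.*

*Proof.* For $n\ge3$, require $x\le_sy$ for some $y$ that contains $S_{n-1}$ and omits $S_n$, $S'_{n-1}$ and $S_{n-1}\cup K_2$. No edge of such a $y$ has an end outside a given copy of $S_{n-1}$, so $|y|=n$. The clique $K_n$ is such a $y$. ∎

### 4.2. Frames and Nets

Fix a set $\Gamma$ of $q\ge2$ colours. A *net* is a graph, possibly with isolated vertices, coloured by $\Gamma$ so that distinct vertices at distance at most 2 have distinct colours. Its *restriction* to $\Gamma'\subseteq\Gamma$ is the net induced by the vertices with colours in $\Gamma'$.

Take a tree consisting of three paths, of lengths $1$, $2$ and $q+3$, with a common end. Add an isolated vertex, and let $F$ be the complement of the result. The graph $F$ has no nontrivial automorphism. Each of its vertices is nonadjacent to at most three others, and has degree at least $q+4$. Call its universal vertex the *hub*. Choose distinct other vertices $p_c$, for $c\in\Gamma$, called *ports*.

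**Definition 4.3 (Framed Graph).** A graph in $\mathcal G^\circ$ is *framed* if it has an induced copy of $F$, its *frame*, such that every vertex outside the frame is adjacent to

- at most $q$ vertices outside the frame,
- at most one port, and
- no other vertex of the frame, except possibly the hub.

Vertices outside the frame, and edges between them, are called *outer*. An outer vertex adjacent to $p_c$ has *colour* $c$. A *hub edge* joins the hub to an outer vertex.

Outer vertices have degree at most $q+2$. Hence every embedding of $F$ into a framed graph has the frame as its image. Since $F$ has no nontrivial automorphism, this embedding is unique. There are two consequences.

First, the framed graphs have a quantifier-free definition. They are the graphs that contain $F$ and omit the finitely many graphs consisting of $F$ together with a minimal violation of Definition 4.3.

Second, embeddings between framed graphs preserve outer vertices, colours and hub edges. So a constant can express the presence or absence of any fixed configuration of outer vertices, outer edges, colours and hub edges. We call such a configuration a *pattern*.

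For a net $A$, let $\hat A$ be obtained from $F\cup A$ by joining each vertex of $A$ to the port of its colour. We use $\hat A$ to represent $A$. Write $v_c$ for the number of vertices of colour $c$, and $e_{cd}$ for the number of edges between colours $c$ and $d$.

**Lemma 4.4.** *The following are definable.*

1. *The relation $v_c(x)=j$, for framed $x$.*
2. *The set of graphs $\hat A$, where $A$ is a net.*
3. *For fixed $c$ and $D\subseteq\Gamma\setminus\{c\}$, the set of nets in which every vertex of colour $c$ has a neighbour with colour in $D$.*
4. *The relation $e_{cd}(A)=j$, for fixed $c\ne d$.*
5. *For fixed $\Gamma'$, the relation "$B$ is the restriction of $A$ to $\Gamma'$".*

*Proof.* (1) Let $F_c[j]$ be $F$ with $j$ leaves at $p_c$. Then $v_c(x)\ge j$ if and only if $x$ contains $F_c[j]$. Apply Lemma 4.1.

(2) Patterns exclude hub edges, and they exclude equal colours on outer vertices that are adjacent or have a common outer neighbour. It remains to exclude uncoloured outer vertices from $x$. Such a vertex lies on an outer edge, because it is not isolated.

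Consider the framed graphs $y$ that have no hub edge, satisfy $v_c(y)=v_c(x)$ for all $c$, and have exactly one outer edge, at least one end of which is uncoloured. There is one such $y$ with both ends uncoloured. There is also one with an end of colour $c$, for each $c$ with $v_c(x)>0$. Each is definable from $x$ by patterns and (1).

An embedding of such a $y$ into $x$ maps the coloured vertices of $y$ onto those of $x$. So $x$ has an uncoloured outer vertex if and only if it contains one of these at most $q+1$ graphs. We require that it omit each of them.

(3) The case $v_c(A)=0$ is trivial. Otherwise we ask for a net $B$ such that $\hat B\le_s\hat A$, $v_c(B)=v_c(A)$, and the edges of $B$ form a matching, each edge joining colour $c$ to a colour in $D$. We also ask for graphs of the forms
$$u=F\cup mK_2,\qquad z=F_c[2]\cup m'K_2,$$
which are recognized by patterns, such that
$$u\le_s\hat B,\qquad u\not\le_sz,\qquad z\not\le_s\hat B .$$
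The first two constraints say that $B$ has at least $m$ edges and that $m'<m$. If some vertex of colour $c$ were unmatched in $B$, then $v_c(B)\ge m+1\ge m'+2$, and $\hat B$ would contain $z$. So $A$ has the required property.

Conversely, suppose that $A$ has the property. Choose one suitable edge at each vertex of colour $c$. These edges form a matching $B$, since $A$ is a net. The constraints hold with $m=v_c(A)$ and $m'=m-1$.

(4) The net consisting of $j$ disjoint edges between colours $c$ and $d$ is definable from $j$, by (1) and (3). It embeds in $A$ exactly when $e_{cd}(A)\ge j$.

(5) Require that $B$ use only colours in $\Gamma'$, that $\hat B\le_s\hat A$, and that $v_c$ and $e_{cd}$ agree on $A$ and $B$ for all $c,d\in\Gamma'$. ∎

Part (5) follows the way projections of words are defined from letter counts in [2].

Let $\Gamma_1\subseteq\Gamma$. A class of nets coloured by $\Gamma_1$ is *local* if, for some $r$, it is described by forbidding certain rooted, coloured balls of radius $r$.

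**Lemma 4.5.** *Suppose that $\Gamma\setminus\Gamma_1$ has a separate colour $[c,d]$ for each ordered pair of distinct $c,d\in\Gamma_1$. Then every local class of nets coloured by $\Gamma_1$ is definable.*

*Proof.* For such a net $A$, form a net $A^+$ by attaching a leaf of colour $[c,d]$ to each vertex of colour $c$ that has no neighbour of colour $d$.

Ask for a net $B$ whose restriction to $\Gamma_1$ is $A$, and in which, for all distinct $c,d\in\Gamma_1$, each vertex of colour $c$ has a neighbour of exactly one of the colours $d$ and $[c,d]$. The net $A^+$ qualifies, and every qualifying $B$ contains $A^+$.

Whenever a net $A_0$ has a forbidden ball at a vertex $v$, exclude from $B$ the pattern given by the ball of radius $r+1$ at $v$ in $A_0^+$. There are finitely many such patterns, since degrees are bounded. If $A$ has a forbidden ball, then $B$ contains one of them.

Conversely, such a pattern displays, at each vertex of the original ball and for each other colour in $\Gamma_1$, either the unique neighbour of that colour or a certificate that there is none. So an occurrence of the pattern in $B$ gives a forbidden ball in $A$. ∎

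### 4.3. Simulating Turing Machines

Represent a word $w=w_0\cdots w_{l-1}$ by the path whose $j$th vertex has colour $(j\bmod3,\,w_j)$. This is a net, and it determines $w$. Let $\langle w\rangle$ be its framed graph. Call these six colours the *input colours*, and let $0,1,\dots,10$ be eleven further *output colours*.

**Lemma 4.6.** *The set $\Gamma$ can be chosen so that the following holds. For every family $A_w$ of nets with output colours, the set of pairs $(\langle w\rangle,\hat A_w)$ is definable.*

*Proof.* We use the classical local description of a computation by its space-time diagram (see [3] for its use with graphs of bounded degree). We add wires, so that the output can be an arbitrary net.

*The machine.* Consider a deterministic machine with one tape, infinite to the right. Its cells are joined in pairs by *wires*, initially cell $2j$ with cell $2j+1$. In a designated *exchange state*, the machine makes its ordinary step and also exchanges the wire ends at the scanned cell and the next cell.

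There is a fixed such machine with the following behaviour. It is started on $e\#w$, where $e$ is a program for the family, written without binary digits. It halts, in time polynomial in $|w|$, with its tape in this form:

- There is a block of 11 cells for each vertex of $A_w$, and the first cell of the block shows the colour of the vertex. The rest of the tape is blank.
- Some cells in the blocks are marked, and marked cells are wired to marked cells. Two blocks are joined by such a wire exactly when their vertices are adjacent.
- The symbols used in blocks differ from all input symbols.

Indeed, a universal machine can compute $A_w$, keep a record of the wires, and reach the desired pairing by polynomially many adjacent transpositions.

*Diagrams.* A diagram consists of a finite set of *squares*, a net with input colours, a net with output colours, and *links* between squares and vertices of these nets. The squares carry partial injections $right$ and $up$, and a fixed-point-free involution $wire$. Each square is labelled by a tape symbol, a parity bit and possibly a state. A *bottom* square has no lower neighbour, and a *top* square has no upper neighbour. We impose five conditions.

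1. If $right(s)$ and $up(s)$ are both defined, then $right(up(s))=up(right(s))$. Horizontal neighbours agree on whether they are bottom squares and on whether they are top squares. Vertical neighbours agree on whether they have a left neighbour and on whether they have a right neighbour. Exactly one bottom square, the *corner*, has no left neighbour.

2. Bottom squares carry input symbols or blanks. The row starting at the corner begins with $e\#$ and a binary digit. Among bottom squares, a binary digit is followed only by a binary digit or a blank, and a blank only by a blank. Parities alternate along bottom rows, with 0 at the corner and 1 at a right end. Each bottom square of parity 0 is wired to its right neighbour. The corner carries the initial state, and no other bottom square carries a state.

3. The symbol and state of each other square are obtained from the at most three squares below it by the transition rule, with halting configurations repeating. A square without a right neighbour carries no state. Top squares carry block symbols or blanks, and no state except the halting state.

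4. We have $wire(\sigma(s))=\sigma(wire(s))$ whenever $up(s)$ is defined. Here $\sigma$ is $up$, except that a square carrying the exchange state and its right neighbour trade their images.

5. The links match the input vertices bijectively with the bottom squares carrying binary digits. The colour of an input vertex shows that digit and a residue modulo 3. The residue is 0 just after $\#$ and increases by one to the right. Input vertices are adjacent exactly when their squares are horizontal neighbours. The links also match the output vertices bijectively with the top squares that begin blocks, respecting the colours shown. Output vertices are adjacent exactly when a wire joins marked squares of their blocks.

By (1), the component of the corner under $right$ and $up$ is a rectangle. By (2)–(4), it records the halting computation on some input $e\#w$, including the positions of the wires.

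Any other component having a top or bottom square has cyclic rows, and its columns are finite paths. By induction on the height, none of its squares carries a state. So the symbol is constant along each column. Input symbols and block symbols are distinct, so this symbol is blank. Thus all links belong to the rectangle. By (5), the two nets are the path of $w$ and $A_w$. Conversely, every $w$ has a diagram of polynomial size.

*Diagrams as nets.* Regard a diagram as a graph, with edges for $right$, $up$, $wire$, the links and the two nets. It has bounded degree. Number the squares from a fixed finite set, so that squares at distance at most 2 receive different numbers. Give each square a new colour recording its label, its number, and the numbers of those of its left, right, lower, upper and wire neighbours that exist. Each square has at most one link, so the result is a net. Its colour set $\Gamma_1$ does not depend on $e$.

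That a net encodes such data consistently is a local condition. Conditions (1)–(5) are also local, with radius depending on $e$, apart from the existence and uniqueness of the corner. These are expressed by patterns. Enlarge $\Gamma_1$ to $\Gamma$ as in Lemma 4.5. That lemma defines the diagrams, and Lemma 4.4(5) extracts their input and output nets. ∎

We fix this $\Gamma$ and its frame $F$. In particular, the set of graphs $\langle w\rangle$ is definable. For every family of numbers $k_w$, the set of pairs $(\langle w\rangle,S_{k_w})$ is definable too: let $A_w$ consist of $k_w$ isolated vertices of colour 0, and count them.

### 4.4. Removing the Frame

The next lemma bounds an unknown graph from above by an arbitrary given graph, up to one extra star.

**Lemma 4.7.** *Let $g_w$ be a family of nonempty graphs in $\mathcal G^\circ$, and let $r_w$ be a family of numbers. There are a family of numbers $k_w\ge r_w$ and a definable relation $U$ such that*
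$$U(\langle w\rangle,\ g_w\cup S_{k_w})\quad\text{holds,}\qquad\text{and}\qquad U(\langle w\rangle,x)\ \Longrightarrow\ x\le_s g_w\cup S_{k_w}.$$

*Proof.* We drop the subscript $w$. Let $W$ be the vertex set of $g$, and put
$$n=|W|,\qquad t=\lceil\log_2n\rceil,\qquad \ell=n+2t+2,\qquad L=\ell+2t+1 .$$
Then $n<L<2\ell$.

*A graph that detects wrong edges.* Start with the edgeless graph on $W$. Make each vertex the root of its own complete binary tree of depth $t$. For every pair $u,v$ of distinct vertices that are nonadjacent in $g$, join a leaf of the tree of $u$ to a leaf of the tree of $v$ by a new path of length $\ell$. Use each leaf at most once. The resulting graph $T$ has maximum degree at most 3. For a graph $h$ on $W$, write $T+h$ for $T$ with the edges of $h$ added. Then
$$T+h\text{ contains }C_L\iff h\text{ has an edge that is not in }g. \tag{$*$}$$
Indeed, a cycle using none of the new paths lies in $h$ and has length at most $n$. A cycle using two or more of them has length at least $2\ell$. A cycle using only the path for $u,v$ has length $\ell+2t+j$, where $j$ is the length of a path from $u$ to $v$ in $h$.

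Give $W$ colour 0, and colour the other vertices of $T$ greedily with $1,\dots,10$, so that $T$ becomes a net. Put $d=|T|+|F|+r$. Add $d$ isolated vertices of each colour $1,\dots,10$, and call the resulting net $A$.

Let $Y$ be $\hat A$ with the hub joined to all outer vertices outside $W$. The hub of $Y$ has degree
$$k=|Y|-n-1\ge10d .$$
Let $Z$ be the disjoint union of $C_L$ with the graph obtained from $F$ by attaching $d$ leaves to each of $p_1,\dots,p_{10}$.

*The relation.* We let $U(\langle w\rangle,x)$ say that there is a graph $y$ such that:

1. $y$ contains $Y$, and $|y|\le|Y|$;
2. $y$ omits $Z$, $2S_{3d}$ and $S_{k+1}$;
3. $x\le_sy$, and $x$ contains $S_k$ but omits $S'_k$ and $S''_k$.

*Definability.* Lemma 4.6 supplies $\hat A$ and all the numbers. Three conditions need further comment.

To say that $y$ contains $Y$, ask for a framed $y_0\le_sy$ that contains $\hat A$ and $S_k$, satisfies $|y_0|\le|\hat A|$, and has no hub edge at a vertex of colour 0. In such a graph, every vertex other than the hub has degree at most $2d$. So the hub is adjacent to all other vertices outside $W$, and $y_0$ contains $Y$. The graph $Y$ itself qualifies.

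To say that $y$ omits $Z$, it suffices to say that $y$ omits some member of a definable set of subgraphs of $Z$ that includes $Z$. Let $A'$ be a net consisting of $C_L$, coloured with $1,\dots,10$, and $d$ isolated vertices of each of these colours. We use the set of framed $z\le_s\hat A'$ that satisfy $v_c(z)=d$ for $c=1,\dots,10$ and have no coloured vertex on an outer edge.

Similarly, the subgraphs of $2S_{3d}$ in $\mathcal G^\circ$ are exactly the graphs that omit $K_3$, $P_4$, $3K_2$ and $S_{3d+1}$.

*The implication.* Suppose (1)–(3) hold. Fix a copy of $Y$ in $y$. It is spanning. By $(*)$ and the omission of $Z$, every edge of $y$ inside $W$ is an edge of $g$. By the other two omissions, the hub has degree exactly $k$ in $y$, and every other vertex has smaller degree.

So the copy of $S_k$ in $x\le_s y$ covers exactly the vertices of $y$ outside $W$. By (3), it is a component of $x$. The rest of $x$ lies inside $W$, and therefore $x\le_sg\cup S_k$.

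*The intended solution.* Take $y=Y+g$ and $x=g\cup S_k$. Only the hub of $y$ has degree greater than $2d$, so everything is clear except the omission of $Z$.

Suppose that $Z$ embeds in $y$. Vertices of $y$ outside the frame have degree less than $d$, so the ports $p_1,\dots,p_{10}$ of $Z$ are mapped into the frame. Every vertex of the copy of $F$ in $Z$ is adjacent to at least six of these ports. But a vertex of $y$ outside the frame has at most two neighbours in the frame. Hence this copy of $F$ is mapped onto the frame. Then $C_L$ is mapped into $T+g$, contradicting $(*)$. ∎

## 5. Defining Recursively Enumerable Predicates in the Minor Order

We now verify (A1) and (A2) for $(\mathcal G,\le_m)$, using the graphs $\langle w\rangle$ of Section 4.3.

### 5.1. Cardinality and Transfer

**Lemma 5.1.** *The relation $y=N_{|x|}$ is polynomially definable in the minor order.*

*Proof.* The edgeless graphs are those without a $K_2$ minor. The cycles are the graphs having $K_3$ as a minor, but neither $S_3$ nor $K_3\cup N_1$. The graphs $C_n\cup N_3$ are those having $K_3\cup N_3$ as a minor, but none of $S_3$, $K_3\cup N_4$ and $K_3\cup K_2$.

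For $k,l\ge6$, consider the statement that there are graphs $C_n\cup N_3$ and $C_j$ with
$$N_k\le_mC_n\cup N_3,\qquad C_j\not\le_mC_n\cup N_3,\qquad N_l\not\le_mC_j .$$
It says that $k\le n+3\le j+2\le l+1$ for some $n,j\geq 3$, which is equivalent to $k\le l+1$. Hence the successor relation on edgeless graphs is polynomially definable. Finally, $|x|=k$ if and only if $N_k\le_mx$ and $N_{k+1}\not\le_mx$. ∎

We can now *transfer* existential formulae of $(\mathcal G^\circ,\le_s)$ to the minor order. Replace $\le_s$ by $\le_m$. Replace each constant $H$ by a new existentially quantified variable $z$ with $z^\circ=H$. By Observation 2.1(4), this is expressed by saying that $H\le_mz$ and that no graph in $\mathcal G^\circ$ with $\|H\|+1$ edges is a minor of $z$. Finally, use Lemma 5.1 to require that the original variables and these new ones all have the same order. Observation 2.1 gives the following.

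**Observation 5.2.** The transferred formula holds of graphs $x_1,\dots,x_k$ of common order $n$ if and only if the original formula holds of $x_1^\circ,\dots,x_k^\circ$ with all witnesses and constants of order at most $n$.

Transferring the definition of the set of graphs $\langle w\rangle$ gives **(A1)**.

Given an address $a$, call a graph *padded* if it has order $|a|$. Every relation of Section 4 may now be imposed on $a$ and other padded graphs. Its consequences hold for every address. Its intended solutions are available, with any prescribed polynomial number of spare isolated vertices, once $|a|$ exceeds a polynomial in $|w|$. In particular, we may use padded copies of $S_{k_w}$, $H[k_w]$ and $\hat A_w$.

We may also distinguish cases according to any polynomial time property of $w$, by testing a family $k_w\in\{0,1\}$. A family that has already been named may be used as a term.

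### 5.2. Cliques

**Lemma 5.3.** *For every family of numbers $k=k_w$, the families $N_k$, $S_k$ and $K_k$ are named.*

*Proof.* Small values of $k$ are handled by cases and constants, so assume $k>|F|+10$.

Require $x$ to be a minor of the padded copy of $S_{k-1}$, but not of the padded copy of $S_{k-2}$. This admits $S_{k-1}$ and forces $x^\circ=S_{k-1}$. Now impose two conditions on an edgeless graph $N_j$:

- some such $x$ has $|x|\le j$;
- the cycle of order $j$ is a minor of a padded graph $y$ with $|y^\circ|\le k$ (Lemma 4.2).

The first forces $j\ge k$, and the second forces $j\le k$. Both admit $N_k$, so $N_k$ is named. Adding $|x|=k$ to the conditions on $x$ names $S_{k-1}$. Applying this to $k+1$ names $S_k$.

For the clique, put $j=k-10>|F|$. Start with $K_j$ minus an edge. Replace each vertex by a path having one vertex for each incident edge, so that the resulting graph has maximum degree 3. Colour it with $1,\dots,10$ to form a net.

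Attach to each of the $j$ paths a pendant path of ten new vertices, one of each colour. The result is still a net if the first new colour avoids those of the attachment vertex and its neighbours, and the second avoids that of the attachment vertex. Finally, for every two of the ten colours, add a component consisting of one edge with those colours. Call this net $A$. We have $\beta(A)=\beta(K_j)-1$.

In $\hat A$, each of the $j$ enlarged paths is adjacent to all of $p_1,\dots,p_{10}$. These ports are pairwise joined through the added components. So $K_k$ minus an edge is a minor of $\hat A$.

On the other hand, deleting these ten ports from $\hat A$ leaves the disjoint union of $A$ and a graph with fewer than $j$ vertices. Neither has a $K_j$ minor, so $K_k\not\le_m\hat A$. Thus $K_k$ is the only graph of order $k$ that is not a minor of the padded copy of $\hat A$. ∎

### 5.3. Upper Bounds

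We next remove the extra star left by Lemma 4.7.

**Lemma 5.4.** *For every family of graphs $x_w$, there is an existential formula that admits $x_w$ and forces both $|x|=|x_w|$ and $x^\circ\le_mx_w^\circ$.*

*Proof.* Put $g=x_w^\circ$, $n=|g|$ and $n'=|x_w|$. We require $|x|=n'$, using Lemma 5.3. Let $g^-$ be obtained from $g$ by deleting a largest component that is a star. If no component is a star, let $g^-=g$.

If $|g^-|\le3$, then $g=H[j]$ for one of finitely many $H$. We then require $x$ to be a minor of the padded copy of $g$. So assume that $l=|g^-|-1$ is at least 3.

We introduce an auxiliary graph $z$ such that
$$K_l\le_mz,\qquad S_n\le_mz,\qquad |z|=l+n+1+n' .$$
We also require $z$ to be a minor of a padded solution of the relation $U$ of Lemma 4.7, taken for the graph $K_l$ and $r=n$. These conditions admit
$$z_0=K_l\cup S_n\cup N_{n'} .$$
They force $z^\circ$ to be the disjoint union of a minor of $K_l$ and a minor of a star. The $K_l$ minor of $z$ must lie in the first part, since $l\geq 3$. The $S_n$ minor must lie in the second, since $n>l$. So the conditions force $z_0\le_sz$.

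Now require the following of $x$:

1. $x$ is a minor of a padded solution of $U$, taken for $g^-$ and $r=n$;
2. $x$ is a minor of a padded graph $y$ with $|y^\circ|\le n$;
3. $x\not\le_mz$.

The first two conditions admit $x_w$. For the third, note that in a minor model of $g$ in $z_0$, the star $S_n$ could hold at most one component of $g$, and that component would be a star. The other components have at least $|g^-|>l$ vertices in total, so they do not fit in $K_l$. Hence $x_w\not\le_mz_0$.

Conversely, suppose that $x$ satisfies the conditions. By (1), we have $x^\circ=x_0\cup S_j$ with $x_0\le_mg^-$ and $j\ge0$. By (2), we have $|x_0|+|S_j|\le n$. If $|x_0|\le l$, then $x\le_sz_0$, contrary to (3). So $|x_0|=|g^-|$, and hence $|S_j|\le|g|-|g^-|$. Thus $S_j$ is empty or is contained in the deleted star. Therefore $x^\circ\le_mg$. ∎

### 5.4. Lower Bounds

Call a class $\mathcal D\subseteq\mathcal G^\circ$ *named* if every family $x_w$ with all $x_w^\circ\in\mathcal D$ is named. The class $\{K_k^\circ:k\geq0\}$ is named: use the formula of Lemma 5.4, together with $K_k\le_mx$ when $k\ge2$. Every finite class is named in the same way, using constants.

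It remains to exclude all proper minors of a given graph by boundedly many constraints.

**Definition 5.5 (Test).** Let $g\in\mathcal G^\circ$.

- A *lower test* for $g$ is a graph $u\in\mathcal G^\circ$ with $u\le_mg$. It *protects* an edge $e$ of $g$ if $u\not\le_mg-e$.
- An *upper test* for $g$ is a graph $z\in\mathcal G^\circ$ with $g\not\le_mz$. It *protects* an edge $e$ of $g$ if $(g-e)^\circ\le_mz$.

**Lemma 5.6.** *Let $\mathcal D\subseteq\mathcal G^\circ$. Suppose a polynomial time algorithm produces, for each $g\in\mathcal D$, at most two tests that together protect all non-pendant edges of $g$. Suppose also that each test belongs to one of a fixed finite list of named classes, and that the algorithm indicates which one. Then $\mathcal D$ is named.*

*Proof.* Let $g=x_w^\circ\in\mathcal D$ and $n'=|x_w|$. If $g$ is empty, use Lemma 5.3. Otherwise add the following to the formula of Lemma 5.4:

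- $x\not\le_mK_{|g|-1}\cup N_{n'}$;
- $u\le_mx$, for each lower test $u$;
- $x\not\le_mz\cup N_{n'}$, for each upper test $z$.

The resulting formula admits $x_w$. If $x$ satisfies it, then $x^\circ\le_mg$ and $|x^\circ|\ge|g|$. So $x^\circ$ is a spanning subgraph of $g$. It has no isolated vertices, so it retains every pendant edge. By Observation 2.1(3), it retains every protected edge. Hence $x^\circ=g$, and so $x=x_w$. ∎

**Lemma 5.7.** *The class of forests in $\mathcal G^\circ$ is named. So is the class of graphs in $\mathcal G^\circ$ in which every edge has an end of degree at most 2.*

*Proof.* We apply Lemma 5.6 three times.

*Step 1.* For $j,n\ge1$, let $Q_{j,n}$ be the disjoint union of $nK_2$ with the graph obtained from $K_j$ by attaching $n$ leaves to each vertex. Its non-pendant edges are those of $K_j$. For $j\ge3$, the lower test $K_j$ protects them, because deleting one lowers $\beta$. For $j=2$, the lower test $P_4$ protects the only one. For $j=1$ there are none. So the class of all $Q_{j,n}$ is named.

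*Step 2.* Let $g\in\mathcal G^\circ$ have a non-pendant edge. Let $n=|g|$, and let $j+1\ge2$ be the number of its vertices of degree at least 2. In a minor model in $Q_{j,n}$, a branch set that avoids the clique is adjacent to at most one other branch set. Hence $Q_{j,n}$ is an upper test for $g$.

If an edge $e$ has an end of degree exactly 2, then $g-e$ has at most $j$ vertices of degree at least 2. Mapping these vertices into the clique shows that $(g-e)^\circ\le_sQ_{j,n}$. So this test protects every edge with an end of degree 2. This proves the second assertion, which covers all star forests.

*Step 3.* Let $g\in\mathcal G^\circ$ be a forest. Contract all its non-pendant edges to obtain a star forest $u$. A tree with $\lambda\ge2$ leaves has $\varepsilon=\lambda-2$, so $\varepsilon(u)=\varepsilon(g)$. Deleting an edge with an end of degree at least 3 lowers $\varepsilon$. So the lower test $u$ protects all such edges. The test of Step 2 protects the remaining non-pendant edges. ∎

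**Lemma 5.8.** *The class $\mathcal G^\circ$ is named. That is, (A2) holds in the minor order.*

*Proof.* For $b\in\mathcal G^\circ$, let $b^*$ be obtained by subdividing every edge twice. By Lemma 5.7, these graphs lie in a named class. We apply Lemma 5.6 three more times.

*Step 1: graphs $b\cup K_2$, where $b\in\mathcal G^\circ$ has no bridges.* We may assume that $b$ is nonempty. Every vertex of $b^*$ lies on a cycle, so deleting any vertex lowers the cycle rank below $\beta(b)$. Hence every model of $b$ in $b^*$ uses all the vertices, and $b^*$ is an upper test for $b\cup K_2$. This test protects every edge $e$ of $b$, since the two vertices subdividing $e$ provide a $K_2$ disjoint from a model of $b-e$.

*Step 2: nonempty graphs $g\in\mathcal G^\circ$ without bridges.* Choose a component $h$ for which $(\beta(h),\|h\|)$ is lexicographically least, and write $g=b\cup h$. We use the tests
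$$u=b\cup K_2,\qquad z=b^*\cup\bigcup_{e\in E(h)}(h-e)^* .$$

Clearly $u$ is a lower test. Every component of $g$ has larger cycle rank than every $(h-e)^*$, so a model of $g$ in $z$ would lie entirely in $b^*$. This is impossible because $\beta(b^*)<\beta(g)$. Thus $z$ is an upper test. It protects the edges of $h$, and hence the edges of every component isomorphic to $h$.

Let $b'$ be the union of the components not isomorphic to $h$, and let $e$ be an edge of $b'$. No component $c$ of $b'$ is a minor of $h$. Otherwise the choice of $h$ would give $\beta(c)=\beta(h)$ and $\|c\|\ge\|h\|$, and so $c=h$. A model of $b'$ in $g-e$ would therefore lie in $b'-e$, which has too few edges. Since $b'\le_mu$, the test $u$ protects $e$.

*Step 3: arbitrary $g\in\mathcal G^\circ$.* Let $f$ consist of a spanning tree of each component of $g$. Let $b$ be obtained from $g$ by deleting all bridges and then all isolated vertices. Both are lower tests from named classes.

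If $e$ is a bridge, then $g-e$ has the same order as $f$ and more components. So $f\not\le_mg-e$ by Observation 2.1(2). If $e$ is not a bridge, then $\beta(g-e)<\beta(g)=\beta(b)$, so $b\not\le_mg-e$. Thus every edge is protected. ∎

### 5.5. The Main Results

**Theorem 5.9 (MRDP Theorem for the Minor Order).** *A predicate over graphs is existentially definable with constants in $(\mathcal G,\le_m)$ if and only if it is recursively enumerable. One finite set of constants suffices for all such predicates.*

*Proof.* The minor relation is decidable, so existentially definable predicates are r.e. The converse follows from Theorem 3.2, Observation 5.2 and Lemma 5.8.

For the last assertion, represent $n$ by $N_n$, and fix a computable bijection $\nu:\mathcal G\to\mathbb N$. Fix existential definitions of five r.e. predicates: $y=N_{\nu(x)}$, zero, successor, a pairing function, and a universal r.e. binary relation on numbers. Every r.e. predicate over graphs is obtained from these five by conjunction and existential quantification. ∎

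In particular, a single existential formula defines $\{N_e:\text{the }e\text{th Turing machine halts}\}$. Putting it in disjunctive normal form shows that solvability of finite systems of minor and non-minor constraints is undecidable, even for a fixed number of unknowns.

**Theorem 5.10.** *A predicate over graphs is polynomially definable in $(\mathcal G,\le_m)$ if and only if it belongs to $\Sigma_2^p$.*

*Proof.* The minor relation is in NP, so polynomially definable predicates belong to $\mathrm{NP}^{\mathrm{NP}}=\Sigma_2^p$.

Conversely, let $R\in\Sigma_2^p$. Non-Hamiltonicity is coNP-complete. So there is a polynomial time map $(M,s)\mapsto y_{M,s}$, with values among the graphs of order at least 3, that has the following property. A tuple with adjacency matrices $M$ lies in $R$ if and only if $y_{M,s}$ is non-Hamiltonian for some string $s$ of a prescribed polynomial length.

Let $R'(\bar x,y,c)$ say that $c=C_{|y|}$, and that $y$ is isomorphic to $y_{M,s}$ for some adjacency matrices $M$ of $\bar x$ and some such $s$. This predicate is in NP, so it is polynomially definable by Theorem 3.2. Finally,
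$$R(\bar x)\iff\exists y\,\exists c\ \big(R'(\bar x,y,c)\wedge c\not\le_my\big).\qquad∎$$

Call a formula *bounded* if each quantifier ranges over the graphs whose order is at most a given polynomial in the total order of the free variables.

**Corollary 5.11.** *Let $k\ge1$. In the minor order with constants, the $\Sigma_k$ formulae define exactly the $\Sigma^0_k$ predicates. The bounded $\Sigma_k$ formulae define exactly the $\Sigma^p_{k+1}$ predicates.*

*Proof.* The upper bounds hold because quantifier-free predicates lie in $\mathrm P^{\mathrm{NP}}$.

A $\Sigma_k^0$ predicate is given by $k-1$ alternating number quantifiers in front of an r.e. or co-r.e. predicate. Represent numbers by orders of graphs, and apply Theorem 5.9 to the inner predicate or its complement.

A $\Sigma^p_{k+1}$ predicate is given by $k-1$ alternating quantifiers over strings of polynomial length, in front of a $\Sigma_2^p$ or $\Pi_2^p$ predicate. Let a graph represent the string whose $j$th bit says whether it has a component of order $j$. Apply Theorem 5.10 in the same way. ∎

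## 6. The Induced Subgraph and Subgraph Orders

The following theorem answers the question from [14] in the negative.

**Theorem 6.1.** *None of the relations $x\le_sy$, $x\le_my$ and $|x|=|y|$ is existentially definable with constants in $(\mathcal G,\le_i)$.*

*Proof.* Suppose that $\varphi(x,y)$ is such a definition, with $k$ variables and constants in total. Put $r=2^k$. Let $t_0\ge2$ exceed the order of every constant, and put $t_{s+1}=t_s(r+1)^{k+1}$. Let $n=t_{k+1}$. Then $\varphi(N_{n^2},nK_n)$ holds. Fix witnesses, and list the distinct values of all variables and constants as $y_1,y_2,\dots$, in nondecreasing order of cardinality.

Let $\mu(y)$ be the largest $t$ with $tK_t\le_iy$. One of the $k+1$ intervals $[t_s,t_{s+1})$, for $0\le s\le k$, contains no $\mu(y_j)$. Fix such an $s$, and put $t=t_s$. Call $y_j$ *small* if $\mu(y_j)<t$, and *large* otherwise. The constants and $N_{n^2}$ are small, while $nK_n$ is large.

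If $y_j$ is small, let $Z_j$ be its vertex set. If $y_j$ is large, then $\mu(y_j)\ge t_{s+1}$, so we can choose a vertex set $Z_j$ inducing
$$R_j=a_jK_{b_j},\qquad a_j=t(r+1)^j,\qquad b_j=t(r+1)^{k+1-j}.$$
Fix an induced embedding of $y_l$ into $y_j$ whenever $y_l<_iy_j$. Recursively, let $V_j$ be the union of $Z_j$ and the images of the sets $V_l$ under these embeddings. Let $y'_j$ be the subgraph of $y_j$ induced by $V_j$.

Small values are unchanged, and $y_l\le_iy_j$ implies $y'_l\le_iy'_j$. Moreover, $V_j$ is a union of at most $r$ *pieces*. Each piece induces either a small value or a graph $R_h$ with $y_h\le_iy_j$. We use the following instance of the pigeonhole principle: if $r$ sets cover the vertices of $aK_b$, then one of them contains an induced $\lceil a/r\rceil K_{\lceil b/r\rceil}$.

We claim that $y_l\not\le_iy_j$ implies $y'_l\not\le_iy'_j$. This is clear if $y_l$ is small. Suppose that $y_l$ is large and $y'_l\le_iy'_j$. Then $R_l\le_iy'_j$, so some piece of $V_j$ contains an induced $\lceil a_l/r\rceil K_{\lceil b_l/r\rceil}$. Both parameters exceed $t$, so this piece is not a small value. It is therefore some $R_h$ with $h\ne l$. If $h<l$, then $a_h<a_l/r$, and its independent sets are too small. If $h>l$, then $b_h<b_l/r$, and its cliques are too small. This contradiction proves the claim.

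The new values thus satisfy the same quantifier-free formulae as the old ones. So $\varphi(N_{n^2},y')$ holds, where $y'$ is the new value replacing $nK_n$. No piece contains an induced $\lceil n/r\rceil K_{\lceil n/r\rceil}$, because $n/r>t(r+1)^k$. Hence $y'$ is a proper induced subgraph of $nK_n$, and $|y'|<n^2$. The pair $(N_{n^2},y')$ therefore satisfies none of the three relations, a contradiction. ∎

**Theorem 6.2.** *Neither $\le_i$ nor $\le_m$ is existentially definable with constants in $(\mathcal G,\le_s)$.*

*Proof.* Suppose that $\varphi(x,y)$ defines $\le_i$ and has $k$ variables and constants in total. Let $n\ge3$ exceed the order of every constant, and fix witnesses for $\varphi(K_n,K_{n+k})$. Some integer $l$ with $n<l<n+k$ is not the order of any value.

Add one isolated vertex to every value whose order lies in $[n,l)$. This changes no constant and no comparison between orders. By Observation 2.1(1), all atomic formulae keep their truth values. So $\varphi(K_n\cup N_1,K_{n+k})$ holds, although $K_n\cup N_1\not\le_iK_{n+k}$.

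For $\le_m$, use the same argument with cycles in place of cliques. ∎

## 7. Discussion

The contrast between the three orders appears already in Lemma 5.3. In the minor order, a sparse graph with a frame can contain every proper subgraph of a large clique as a minor, without containing the clique itself. One non-minor constraint then forces all the edges of the clique. In the induced subgraph order, the proof of Theorem 6.1 shows that solutions containing large graphs $tK_t$ can be shrunk. In the subgraph order, existential formulae cannot even control isolated vertices. It remains to describe exactly which predicates are existentially definable in these two orders.

Theorem 5.9 shows that the edge-counting predicate adjoined to the minor order in [14] is existentially definable from finitely many constants. The same holds for $\le_s$ and $\le_i$. Some constant is needed at the existential level. The map $x\mapsto x\cup N_1$ embeds the minor order into itself, so no existential formula without constants defines the empty graph. We have not tried to minimize the constants, and we have not considered their elimination at higher levels.

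Corollary 5.11 gives one answer to the question in [14] about descriptive complexity. By Stockmeyer's theorem [13], the polynomial hierarchy consists of the properties definable in second order logic. So a class of graphs is definable in second order logic, from the edge relation of each graph, exactly when it is definable by a bounded formula with constants, from the minor relation between graphs.

## References

1. L. Adleman and K. Manders. Diophantine complexity. *FOCS 1976*, 81–88.
2. P. Baumann, M. Ganardi, R. S. Thinniyam and G. Zetzsche. Existential definability over the subword ordering. *Logical Methods in Computer Science* 19(4:35), 2023.
3. A. Dawar and E. Kopczyński. Bounded degree and planar spectra. *Logical Methods in Computer Science* 13(4), 2017.
4. S. Halfon, P. Schnoebelen and G. Zetzsche. Decidability, complexity, and expressiveness of first-order logic over the subword ordering. *LICS 2017*.
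5. J. Ježek and R. McKenzie. Definability in substructure orderings, II: finite ordered sets. *Order* 27(2):115–145, 2010.
6. O. V. Kudinov, V. L. Selivanov and L. V. Yartseva. Definability in the subword order. *Programs, Proofs, Processes*, 246–255, 2010.
7. Á. Kunos. Definability in the embeddability ordering of finite directed graphs. *Order* 32(1):117–133, 2015.
8. D. Kuske. Theories of orders on the set of words. *RAIRO Theoretical Informatics and Applications* 40(1):53–74, 2006.
9. Yu. V. Matiyasevich. *Hilbert's Tenth Problem*. MIT Press, 1993.
10. R. Ramanujam and R. S. Thinniyam. Definability in first order theories of graph orderings. *Logical Foundations of Computer Science*, 331–348, 2016.
11. N. Robertson and P. D. Seymour. Graph minors XIII. The disjoint paths problem. *J. Combin. Theory Ser. B* 63(1):65–110, 1995.
12. N. Robertson and P. D. Seymour. Graph minors XX. Wagner's conjecture. *J. Combin. Theory Ser. B* 92(2):325–357, 2004.
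13. L. J. Stockmeyer. The polynomial-time hierarchy. *Theoretical Computer Science* 3(1):1–22, 1976.
14. R. S. Thinniyam. Defining recursive predicates in graph orders. *Logical Methods in Computer Science* 14(3:21), 2018.
15. R. S. Thinniyam. *Definability and Decidability in First Order Theories of Graph Order*. PhD thesis, Homi Bhabha National Institute.
16. A. Wires. Definability in the substructure ordering of simple graphs. *Annals of Combinatorics* 20(1):139–176, 2016.
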